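\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathsf V}
\newcommand{\I}{\mathcal I}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{\bf Dimer representations of the Temperley-Lieb algebra\\ at arbitrary loop fugacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimer representation of $\TL_n(0)$, due to Morin-Duchesne, Rasmussen and Ruelle, is extended to every loop fugacity $\beta$. The structure of all its sectors is determined, and zigzag modules are found at every non-generic $\beta$. For $\beta\neq0$, the representation is subject to nearest-neighbour relations and is not presented as a spin-chain. This is shown to be unavoidable, by computing the least interaction range of a face model that contains a given indecomposable module. In particular, $\beta=0$ is the only value at which zigzag modules of unbounded length occur at bounded range. Spin-chains whose range is within a factor of about two of the minimum are also constructed.

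\medskip
\noindent Keywords: dimer model, Temperley-Lieb algebra, quantum spin-chains, face models, tilting modules.
\end{abstract}

\tableofcontents

\section{Introduction}

Lieb's transfer matrix for the dimer model~\cite{Lieb} acts on a chain of spins $\frac12$. Morin-Duchesne, Rasmussen and Ruelle~\cite{MRR} expressed its square through a representation of the Temperley-Lieb algebra $\TL_n(0)$ in which each generator acts on at most three sites. Their main theorem describes the magnetisation sectors of this representation. These are fully reducible for $n$ odd, and are zigzag modules with up to $n/2$ composition factors for $n$ even. In the scaling limit, they give rise to Feigin-Fuchs modules~\cite{MRR2}. The paper~\cite{MRR} ends by asking whether there are similar constructions for $\beta\ne0$.

Zigzag modules exist at every non-generic $\beta$. They appear in the classification of indecomposable modules by Bellet\^ete, Ridout and Saint-Aubin~\cite{BRS}; see also~\cite{LS} for $\beta=0$. The summands of the open XXZ chain, however, are all projective or irreducible~\cite{Martin,GV}. Pinet and Saint-Aubin~\cite{PSA} found zigzag patterns in the periodic XXZ chain, but these are modules over the affine algebra. Skryabin~\cite{Skr} studied the related question of which summands occur in two-site representations of Hecke algebras. We know of no earlier answer to the question in~\cite{MRR}.

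Here we answer it in two parts. First, we define for every $\beta\in\C$ a representation whose generators involve three consecutive variables and which equals the dimer representation at $\beta=0$. Theorem~\ref{thm:structure} gives the structure of all its sectors and contains the main theorem of~\cite{MRR} as a special case. Its proof rests on the known structure of tilting modules over $U_q(\mathfrak{sl}_2)$.

Second, we determine how local a lattice model with such summands can be. For $\beta\neq0$, Theorem~\ref{thm:range} gives the exact least range at which an indecomposable module occurs in a face model. This range grows linearly with the length of the zigzag. The lower bound covers all spin-chains, with no assumption of symmetry or translation invariance. Theorem~\ref{thm:chain} shows that spin-chains attain the same order of growth.

Section~\ref{sec:TL} collects the representation theory that we need. Section~\ref{sec:rep} defines the representations and states the three theorems. They are proved in Sections~\ref{sec:structure}, \ref{sec:range} and~\ref{sec:chain}. Section~\ref{sec:conclusion} lists what remains open.

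\section{Temperley-Lieb algebra}\label{sec:TL}

\subsection{Algebraic relations and the XXZ chain}

The algebra $\TL_n=\TL_n(\beta)$ is generated by the identity $I$ and $e_1,\dots,e_{n-1}$, subject to
\begin{equation}
e_j^2=\beta e_j,\qquad e_je_{j\pm1}e_j=e_j,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\end{equation}
All modules are complex and finite-dimensional. We write $\beta=q+q^{-1}$ and $[i]=q^{i-1}+q^{i-3}+\dots+q^{1-i}$. We call $q$ and $\beta$ \emph{generic} if $q=\pm1$ or $q$ is not a root of unity. Otherwise, $\ell\ge2$ denotes the order of $q^2$. Then $[i]=0$ exactly when $\ell$ divides $i$, and $\beta=0$ exactly when $\ell=2$.

Let $U$ be Lusztig's form of $U_q(\mathfrak{sl}_2)$. Its modules are taken of type $1$, graded by integer weights. On $\V=\C^2$, the generators $F$ and $K$ act as $\sigma^-$ and $q^{\sigma^z}$, and the coproduct of $F$ is $F\otimes K^{-1}+1\otimes F$. In the XXZ representation $\chi$ on $\V^{\otimes n}$, the generator $e_j$ acts on the sites $j,j+1$. It annihilates parallel spins, and
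\begin{equation}
|\up\dn\rangle\mapsto q^{-1}|\up\dn\rangle-|\dn\up\rangle,\qquad |\dn\up\rangle\mapsto q\,|\dn\up\rangle-|\up\dn\rangle .
\end{equation}
For every $q$, this gives an isomorphism $\TL_n\simeq\End_U(\V^{\otimes n})$~\cite{Martin,DPS}. For generic $q$, the chain is the sum over $\mu$ of the irreducible $U$-module of highest weight $\mu$ tensored with the standard module $V_n^\mu$ with $\mu$ defects.

\subsection{Tilting modules}

Let $q$ be non-generic. An integer is \emph{critical} if it is congruent to $-1$ modulo $\ell$. For non-critical $\mu$, let $\mu^+$ and $\mu^-$ be its reflections in the nearest critical integers above and below it. The non-critical integers $\mu\ge0$ then fall into \emph{orbits} $\mu_0<\mu_1<\cdots$, with $\mu_0\le\ell-2$ and $\mu_{i+1}=\mu_i^+$. Each critical $\mu\ge0$ forms an orbit by itself. The following facts are standard~\cite{APW,AT}.

\begin{itemize}
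\item[(T1)] For $\mu\ge0$, the Weyl module $\Delta(\mu)$ and its dual $\nabla(\mu)$ have bases $m_0,\dots,m_\mu$, with $m_s$ of weight $\mu-2s$. On them, $Fm_s=[s+1]m_{s+1}$ and $Fm_s=[\mu-s]m_{s+1}$, respectively. There is an indecomposable tilting module $T(\mu)$ with highest weight, or \emph{label}, $\mu$. Tilting modules are the direct sums of these, and they are closed under tensor products. The labels in $\V^{\otimes n}$, $n\ge1$, are all $\mu\le n$ with $\mu\equiv n$ mod $2$, except for $\mu=0$ when $\ell=2$.

\item[(T2)] If $\mu$ is critical or $\mu<\ell$, then $T(\mu)=\Delta(\mu)=\nabla(\mu)$ is irreducible. Otherwise, there are exact sequences
\[
0\to\Delta(\mu)\to T(\mu)\to\Delta(\mu^-)\to0,\qquad 0\to\nabla(\mu^-)\to T(\mu)\to\nabla(\mu)\to0 .
\]
For $\mu\ge\ell-1$, the tensor product of $T(\mu)$ with any module is projective and injective.

\item[(T3)] For non-critical $\mu$, put
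\[
f_\mu:T(\mu)\twoheadrightarrow\nabla(\mu)\hookrightarrow T(\mu^+),\qquad g_\mu:T(\mu^+)\twoheadrightarrow\Delta(\mu)\hookrightarrow T(\mu),\qquad \nu_{\mu^+}=f_\mu g_\mu .
\]
Together with the identities, these form a basis of the morphisms between indecomposable tilting modules. One has $\nu_{\mu^+}^2=0$. For $\mu\ge\ell$, the product $g_\mu f_\mu$ is a non-zero multiple of $\nu_\mu$.

\item[(T4)] Every $U$-module is a direct sum of components that belong to the different orbits, with no morphisms between them. Let $\mu,\lambda\ge0$ lie strictly between the same two consecutive critical integers. Tensoring with $T(|\mu-\lambda|)$, on either side, and projecting defines the \emph{translation functor} from the orbit of $\mu$ to that of $\lambda$. It is an equivalence that maps $T(\mu_i)$ to $T(\lambda_i)$, and its inverse is the reverse translation.
\end{itemize}
The last statement is the translation principle~\cite[II.7.9]{Jantzen}. The two functors are exact and adjoint, and they exchange the characters of $\Delta(\mu_i)$ and $\Delta(\lambda_i)$ by the Clebsch-Gordan rule. The adjunction maps are therefore isomorphisms.

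\subsection{Representation theory of $\TL_n(\beta)$}

Every $\TL_n$-module $Z$ defines a linear functor on tilting modules,
\begin{equation}
Z(T)=\Hom_U(\V^{\otimes n},T)\otimes_{\TL_n}Z,\qquad Z(\V^{\otimes n})=Z .
\end{equation}
We abbreviate $Z(T(\mu))$ to $Z(\mu)$. Conversely, a linear functor $\Phi$ gives the module $\Phi(\V^{\otimes n})$, whose functor agrees with $\Phi$ on the summands of $\V^{\otimes n}$. This is the Morita equivalence between $\TL_n$ and its basic algebra.

The irreducible modules $\I_n^\mu$ are indexed by the labels of $\V^{\otimes n}$, and $\I_n^\mu$ is the head of $V_n^\mu$. Its multiplicity in $Z$ is $\dim Z(\mu)$, and its projective cover is $\mathcal P_n^\mu=\Hom_U(T(\mu),\V^{\otimes n})$. The \emph{labels of $Z$} are those of its composition factors. If $Z$ is indecomposable, they lie in one orbit. If $Z$ is multiplicity-free, its Loewy diagram has an arrow $\I_n^\mu\to\I_n^{\mu^+}$ exactly when $Z(f_\mu)\ne0$, and the opposite arrow exactly when $Z(g_\mu)\neq0$.

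\begin{Lemma}\label{lem:proj}
Let $\mu$ be non-critical with $\ell\le\mu\le n$. If $Z(\nu_\mu)\ne0$, then $\mathcal P_n^\mu$ is a direct summand of $Z$.
\end{Lemma}
\begin{proof}
Choose $z\in Z(\mu)$ and $\zeta\in Z(\mu)^*$ with $\zeta(Z(\nu_\mu)z)\ne0$. They define module maps
$\mathcal P_n^\mu\to Z\to\Hom_U(\V^{\otimes n},T(\mu))^*$.
The composite is the pairing $(\phi,\psi)\mapsto\zeta(Z(\psi\phi)z)$. By (T3), this pairing is non-degenerate for each of the summands $T(\mu^-)$, $T(\mu)$, $T(\mu^+)$ of $\V^{\otimes n}$, and no other summand contributes. The composite is therefore an isomorphism.
\end{proof}

\section{Dimer representations of $\TL_n(\beta)$}\label{sec:rep}

\subsection{Three-site representations}

Set $x_0=x_n=0$ and define the graded algebra
\begin{equation}\label{eq:R}
R_n=\C[x_1,\dots,x_{n-1}]/(Q_1,\dots,Q_n),\qquad Q_j=x_{j-1}^2+\beta x_{j-1}x_j+x_j^2 .
\end{equation}
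It is spanned by square-free monomials. Each element can thus be written as $G_0+G_1x_j$, where $G_0$ and $G_1$ do not involve $x_j$.

\begin{Proposition}\label{prop:tau}
For every $\beta\in\C$, the formula
\begin{equation}\label{eq:tau}
\tau(e_j)(G_0+G_1x_j)=(x_{j-1}+\beta x_j+x_{j+1})\,G_1
\end{equation}
defines a degree-preserving representation of $\TL_n(\beta)$ on $R_n$. The part of degree $p$ is isomorphic to the subspace of weight $n-2p$ in $\V^{\otimes n}/F\V^{\otimes n}$.
\end{Proposition}
\begin{proof}
Let $\hat R_n$ be defined like $R_n$, but with $x_n$ kept as a variable. As $Q_j$ is monic in $x_j$, it has dimension $2^n$. Let $F_j$ be the action of $F$ on the first $j$ sites, so that
\[
F_0=0,\qquad F_j=F_{j-1}\,q^{-\sigma_j^z}+\sigma_j^- .
\]
By induction, these operators commute. As a matrix on site $j$, the operator $F_j$ is triangular with diagonal entries $q^{\pm1}F_{j-1}$. Hence $(F_j-qF_{j-1})(F_j-q^{-1}F_{j-1})=0$, and $x_j\mapsto(-1)^jF_j$ is an action of $\hat R_n$.

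The state $|u\rangle=|\up\cdots\up\rangle$ is cyclic for this action. This follows by induction from
$F_j(|s\rangle\otimes|\up\rangle)=q^{-1}F_{j-1}|s\rangle\otimes|\up\rangle+|s\rangle\otimes|\dn\rangle$.
Thus $G\mapsto G|u\rangle$ identifies $\hat R_n$ with $\V^{\otimes n}$.

The operator $\chi(e_j)$ annihilates $|u\rangle$ and commutes with $F_k$ for $k\ne j$. Moreover, $F_j|u\rangle=\sum_{i\le j}q^{i-j}\sigma_i^-|u\rangle$ gives
\[
\chi(e_j)F_j|u\rangle=(q\sigma_j^--\sigma_{j+1}^-)|u\rangle=(\beta F_j-F_{j-1}-F_{j+1})|u\rangle .
\]
So $\chi(e_j)$ acts on $\hat R_n$ by \eqref{eq:tau}. It commutes with $x_n=(-1)^nF$ and therefore descends to $R_n=\hat R_n/(x_n)$.
\end{proof}

At $\beta=0$, the relations reduce to $x_j^2=0$. Then $R_n=(\C^2)^{\otimes(n-1)}$ with $x_j=\sigma_j^-$, and
\begin{equation}
\tau(e_j)=(\sigma^-_{j-1}+\sigma^-_{j+1})\,\sigma_j^+ .
\end{equation}
This is the dimer representation of~\cite{MRR}. For general $\beta$, formulas \eqref{eq:R} and \eqref{eq:tau} are reminiscent of the Temperley-Lieb action on dihedral Soergel bimodules~\cite{Elias}. The use of $F$ to cut down the XXZ chain goes back to Pasquier and Saleur~\cite{PS}.

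\subsection{Characterisation of modules}

We denote the part of $R_n$ of degree $p$ by $D_n^w$, where $w=n-2p$. At $\beta=0$, the module $D_n^{2v+1}$ is the sector $E_{n-1}^v$ of~\cite{MRR}. For non-generic $\beta$, put
\begin{equation}
\bar w=w\quad(w\ge0),\qquad \bar w=2\ell-2-w\quad(w<0).
\end{equation}

\begin{Theorem}\label{thm:structure}
Let $\beta\in\C$, and let $w\le n$ with $w\equiv n$ mod $2$. In the formulas below, factors with label larger than $n$ are omitted, and so is $\I_n^0$ if $\beta=0$.
\begin{itemize}
\item[(1)] For generic $\beta$, one has $D_n^w\simeq V_n^w$ if $w\ge0$, and $D_n^w=0$ if $w<0$.
\item[(2)] For non-generic $\beta$ and critical $w$,
\[
D_n^w\simeq\I_n^{\bar w}\oplus\I_n^{\bar w+2\ell}\oplus\I_n^{\bar w+4\ell}\oplus\cdots .
\]
\item[(3)] For non-generic $\beta$ and non-critical $w$, the module $D_n^w$ is indecomposable or zero, with Loewy diagram
\begin{align*}
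&\Big(\I_n^{\bar w}\longleftarrow\I_n^{\bar w^+}\longrightarrow\I_n^{\bar w+2\ell}\longleftarrow\I_n^{\bar w^++2\ell}\longrightarrow\cdots\Big)&&(w\ge0),\\
&\Big(\I_n^{\bar w}\longrightarrow\I_n^{\bar w^+}\longleftarrow\I_n^{\bar w+2\ell}\longrightarrow\I_n^{\bar w^++2\ell}\longleftarrow\cdots\Big)&&(w<0).
\end{align*}
\end{itemize}
\end{Theorem}

For $\ell=2$, parts (2) and (3) are the cases $n$ odd and $n$ even of~\cite[Theorem 4.2]{MRR}. For $\beta=1$ and $n=6$, the non-zero sectors are
\[
\I_6^6,\qquad(\I_6^4\leftarrow\I_6^6),\qquad\I_6^2,\qquad(\I_6^0\leftarrow\I_6^4\rightarrow\I_6^6),\qquad\I_6^6,
\]
of dimensions $1,5,9,6,1$.

\subsection{Range of the interaction}

For $\beta\ne0$, the relations \eqref{eq:R} couple neighbouring variables. We now ask whether the same modules can occur in a spin-chain or, more generally, in a face model.

Consider a finite graph whose vertices, called \emph{heights}, are arranged in layers $0,1,2,\dots$. Edges join consecutive layers and may be multiple. Let $\mathcal H$ have as a basis the paths from the first layer to the last. The $i$-th \emph{step} of a path is its edge between the layers $i-1$ and $i$. An operator \emph{acts on the steps $i,\dots,i'$} if it changes only these steps, fixes the heights in the layers $i-1$ and $i'$, and has matrix elements that depend only on these steps.

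A \emph{face model of range $r\ge1$} is a representation of $\TL_n$ on such a space in which $e_j$ acts on the steps $j,\dots,j+r$, as far as they exist. It is a \emph{spin-chain} if each layer has a single height, so that $\mathcal H$ is a tensor product of sites of arbitrary dimensions. The XXZ chain has range $1$ and the dimer representation at $\beta=0$ has range $2$. For a module $Z$, we define
\[
r(Z)=\text{the least range of a face model having $Z$ as a direct summand}.
\]

Let $\ell\ge3$. We call the following indecomposable modules \emph{elementary}:
\begin{equation}
\mathcal P_n^\mu\ \ (\mu\ge\ell-1),\qquad \I_n^\mu\ \ (\mu\text{ non-critical},\ \mu^+>n),\qquad\I_n^\mu\ \ (\mu\le\ell-2).
\end{equation}
The first two families are the summands of the XXZ chain~\cite{Martin,GV}, and the third occurs in the RSOS models~\cite{ABF}. They thus have $r(Z)=1$. Every zigzag module of Theorem~\ref{thm:structure} with at least two factors is non-elementary.

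\begin{Theorem}\label{thm:range}
Let $\ell\ge3$ and let $Z$ be a non-elementary indecomposable $\TL_n$-module. Let $d$ be its smallest label and $c$ the smallest critical integer above $d$. Then
\begin{equation}
r(Z)=\begin{cases}n+1-c,& d\ge\ell,\\ n+2-2\ell,& d<\ell\ \text{ and }\ n\ge2\ell+d.\end{cases}
\end{equation}
In particular, $r(Z)=n+1-\max(c,2\ell-1)$ for all such $Z$ as soon as $n\ge3\ell-2$.
\end{Theorem}

\begin{Corollary}
For $\ell\ge3$, an indecomposable summand of a face model or spin-chain of range $r$ has fewer than $3+r/\ell$ distinct composition factors.
\end{Corollary}
\begin{proof}
Suppose that there are $k\ge4$ of them. The summand is then non-elementary, with $n\geq d+2\ell$ and $n>c+(k-2)\ell$. Theorem~\ref{thm:range} gives $r\ge n+1-c-\ell>(k-3)\ell$.
\end{proof}

At $\beta=0$, by contrast, a spin-chain of range $2$ has a summand with $n/2$ distinct factors. For generic $\beta$, the algebra is semi-simple. So $\beta=0$ is the only value at which zigzag modules of unbounded length occur at bounded range. If the range is allowed to grow, they occur in spin-chains at every non-generic $\beta$.

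\begin{Theorem}\label{thm:chain}
For non-generic $\beta$ and $p\ge1$, the module $D_n^{n-2p}$ is a direct summand of a spin-chain of range $4p-2$. For $p=1$, this chain is $(\C^3)^{\otimes(n-1)}$ with three-site generators.
\end{Theorem}

For comparison, if $\ell\ge3$ and $D_n^{n-2p}$ is a reducible zigzag module with $n-2p\ge\ell$, then Theorem~\ref{thm:range} requires a range of at least $2p+2-\ell$.

\section{Proof of the module structure theorem}\label{sec:structure}

By Proposition~\ref{prop:tau}, the module $D_n^w$ corresponds to the functor
\begin{equation}
\Phi(X)=\text{the subspace of weight $w$ in }X/FX .
\end{equation}
This functor is defined on all $U$-modules and is right exact. For generic $q$, the quotient $X/FX$ of an irreducible module is its highest-weight line. This proves part (1).

Let $q$ be non-generic. We extend each non-critical orbit to all $k\in\mathbb Z$ by $\mu_{k-2}=\mu_k-2\ell$. Then
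\begin{equation}
k\ell\le\mu_k\le(k+1)\ell-2,\qquad \mu_{-k-1}=-\mu_k-2,
\end{equation}
and every non-critical integer lies in exactly one extended orbit. Let $\Omega(X)$ be the list of weights of $X/FX$, with multiplicities.

\begin{Lemma}\label{lem:weights}
With congruences taken modulo $2$,
\begin{align*}
\Omega(T(i\ell-1))&=\{k\ell-1:\ 2-i\le k\le i,\ k\equiv i\}&&(i\ge1),\\
\Omega(\Delta(\mu_i))&=\{\mu_k:\ |k|\le i,\ k\equiv i\}&&(i\ge0),\\
\Omega(\nabla(\mu_i))&=\{\mu_i\}\cup\{\mu_k:\ |k|<i,\ k\not\equiv i\}&&(i\ge0),\\
\Omega(T(\mu_i))&=\{\mu_k:\ 1-i\le k\le i\}&&(i\ge1).
\end{align*}
Moreover, $T(\mu)$ is free over $\C[F]/(F^\ell)$ for $\mu\ge\ell-1$.
\end{Lemma}
\begin{proof}
In $\Delta(\mu)$, the vector $m_s$ lies outside the image of $F$ exactly when $\ell$ divides $s$. This gives the first two lines. In $\nabla(\mu_i)$, it lies outside the image exactly when $s=0$ or $\mu_i-s+1=j\ell$ with $1\le j\le i$. In the latter case, its weight is $2j\ell-\mu_i-2=\mu_{2j-i-1}$. This gives the third line.

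The module $T(\ell-1)$ is a single Jordan block of size $\ell$ for $F$. If $X$ is free over $\C[F]/(F^\ell)$, then so is $X\otimes\V$, because $F$ acts as $q^{\pm1}F$ on the subspace $X\otimes|\dn\rangle$ and on the quotient by it. For $\mu\ge\ell-1$, the module $T(\mu)$ is a summand of $T(\ell-1)\otimes\V^{\otimes(\mu-\ell+1)}$ and is thus free. By (T2), the character of $T(\mu_i)/FT(\mu_i)$ in a variable $y$ is therefore
\[
\frac{y^{\mu_i}-y^{-\mu_i-2}+y^{\mu_{i-1}}-y^{-\mu_{i-1}-2}}{1-y^{-2\ell}}
=(y^{\mu_i}+y^{\mu_{i-1}})\,\frac{1-y^{-2i\ell}}{1-y^{-2\ell}} .
\]
This gives the last line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}, parts (2) and (3)]
Let $w=k\ell-1$. By Lemma~\ref{lem:weights}, $\Phi(T(\mu))$ is one-dimensional if $\mu=i\ell-1$ with $i\equiv k$ mod $2$ and $i\ge\max(k,2-k)$. It is zero for all other $\mu$. These labels are $\bar w,\bar w+2\ell,\dots$. They lie in different orbits, so the module is their direct sum.

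Let $w=\mu_k$. Put $i_0=k$ for $k\ge0$ and $i_0=1-k$ for $k<0$, so that $\mu_{i_0}=\bar w$. By Lemma~\ref{lem:weights}, $\Phi(T(\mu))$ is one-dimensional for $\mu=\mu_i$ with $i\ge i_0$, and zero otherwise. This gives the composition factors.

To find the arrows, fix $i\ge i_0$. The cokernel of $g_{\mu_i}$ is $\Delta(\mu_{i-1})$, read as zero for $i=0$. The cokernel of $f_{\mu_i}$ is $\nabla(\mu_{i+1})$. Right exactness and Lemma~\ref{lem:weights} then give
\begin{align*}
\Phi(g_{\mu_i})\ne0&\iff\Phi(\Delta(\mu_{i-1}))=0\iff i\equiv k\bmod2,\\
\Phi(f_{\mu_i})\ne0&\iff\Phi(\nabla(\mu_{i+1}))=0\iff i\not\equiv k\bmod2 .
\end{align*}
Any two consecutive factors are thus joined by exactly one arrow, which points to the factor with $i\equiv k$. Since $i_0\equiv k$ exactly when $w\ge0$, these are the stated diagrams. A multiplicity-free module with a connected diagram is indecomposable.
\end{proof}

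\section{Proof of the range theorem}\label{sec:range}

Throughout this section, $\ell\ge3$, and $Z$, $d$, $c$ are as in Theorem~\ref{thm:range}. The label $d$ is non-critical, since otherwise $Z=\mathcal P_n^d$. Furthermore,
\begin{equation}\label{eq:Z}
d^+\le n,\qquad Z(\nu_{d^+})=0 .
\end{equation}
Indeed, if $d^+>n$, then $d$ is the only label of $Z$. The morphism $\nu_d$, when defined, factors through $T(d^-)$ and so acts as zero, whence $Z=\I_n^d$. If $Z(\nu_{d^+})\ne0$, then $Z=\mathcal P_n^{d^+}$ by Lemma~\ref{lem:proj}. Both modules are elementary. We put
\begin{equation}
a=c-1-d,\qquad\text{so that}\qquad 0\le a\le\ell-2,\qquad d^+=c+1+a .
\end{equation}

\subsection{Lower bounds}

Let $\TL_j\otimes\TL_{j'}$ be the subalgebra generated by the $e_i$ with $i<j+j'$ and $i\ne j$. We call a module over it \emph{separated} if it is a direct sum of outer tensor products. An outer product of indecomposable modules has a local endomorphism algebra. By the Krull-Schmidt theorem, summands of separated modules are therefore separated.

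\begin{Lemma}\label{lem:sep}
A face model of range $r$ is separated over $\TL_j\otimes\TL_{j'}$ whenever $j+j'\le n+1-r$.
\end{Lemma}
\begin{proof}
The generators $e_1,\dots,e_{j-1}$ act on steps up to $j+r-1$. The generators $e_{n-j'+1},\dots,e_{n-1}$ act on later steps. Fixing the height in the layer $j+r-1$ thus decomposes $\mathcal H$ into outer products for these two sets of generators.

The elements $b_i=I-qe_i$ have inverses $I-q^{-1}e_i$ and satisfy $b_ib_{i+1}e_i=e_{i+1}b_ib_{i+1}$. Conjugation by $(b_{j+1}\cdots b_{n-1})^{n-j-j'}$ fixes the first set and maps $e_{j+1},\dots,e_{j+j'-1}$ to the second.
\end{proof}

Let $\theta$ be the translation functor from the orbit of $c-1$ to that of $d$, with $T(a)$ tensored on the right. We extend it by zero on the other orbits. Let $Y$ be the $\TL_{c+1}$-module given by the functor $T\mapsto Z(\theta T)$. By (T4) and \eqref{eq:Z},
\begin{equation}\label{eq:Y}
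\text{the labels of $Y$ lie in }\{c-1,c+1\},\qquad Y(c-1)\ne0,\qquad Y(\nu_{c+1})=0 .
\end{equation}
By \eqref{eq:Z}, the number $n-c-1-a$ is even and non-negative. Since $\ell\ge3$, it follows from (T1) that $T(a)$ is a summand of $\V^{\otimes(n-c-1)}$. Hence $Y$ is a summand of the restriction of $Z$ to $\TL_{c+1}$. This step fails at $\beta=0$.

\begin{Proposition}\label{prop:lower1}
If $d\ge\ell$, then $r(Z)\ge n+1-c$.
\end{Proposition}
\begin{proof}
Put $k=c+1$, which is a multiple of $\ell$ with $k\ge2\ell$. Suppose that $r(Z)\le n-c$. By Lemma~\ref{lem:sep}, $Y$ is separated over $\TL_\ell\otimes\TL_{k-\ell}$.

For $|i-i'|>1$, the product $e_ie_{i'}$ factors through $\V^{\otimes(k-4)}$. It therefore vanishes on $Y$, by \eqref{eq:Y}. On each outer product, either all the left generators or all the right generators must then vanish. So $Y=Y'\oplus Y''$, where
\begin{equation}\label{eq:split}
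e_iY\subset Y',\quad e_iY''=0\quad(i<\ell),\qquad\qquad e_iY\subset Y'',\quad e_iY'=0\quad(i>\ell).
\end{equation}

Let $G=e_1Y$. It is non-zero because $Y$ has the factor $\I_k^{k-2}$. Define
\[
\iota_i=e_ie_{i-1}\cdots e_2:G\to Y,\qquad\pi_i=e_1e_2\cdots e_i:Y\to G\qquad(1\le i<k),
\]
where $\iota_1$ is the inclusion. Then $\iota_i\pi_i=e_i$. The product $\pi_i\iota_{i'}$ equals $\beta$ for $i=i'$, equals $1$ for $|i-i'|=1$, and vanishes otherwise. The numbers $\gamma_i=(-1)^i[i]$ satisfy
\[
\gamma_{i-1}+\beta\gamma_i+\gamma_{i+1}=0,\qquad\gamma_0=\gamma_\ell=\gamma_k=0,\qquad\gamma_{\ell-1}\ne0 .
\]
Put $\iota=\sum_i\gamma_i\iota_i$, $\pi=\sum_i\gamma_i\pi_i$ and $\eta=\iota\pi$. We show that $\eta$ is both zero and non-zero.

We have $\pi_i\iota=0$ and $\pi\iota_i=0$ for all $i$. Hence $e_i\eta=\eta e_i=0$ and $\eta^2=0$. So $\eta$ is the action of an element of $\TL_k$, and it commutes with $\TL_k$ on $Y$. Decompose $\V^{\otimes k}$ into indecomposables. Then $\eta$ preserves each corresponding subspace $Y(\mu)$ and acts on it through an endomorphism of $T(\mu)$. By \eqref{eq:Y}, both $\nu_k$ and $\nu_{k-2}$ act as zero, the latter because it factors through a lower label. Thus $\eta$ is a scalar on each of these subspaces. Being nilpotent, it is zero.

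Now let $\iota'$ and $\pi'$ be the parts of the sums $\iota$ and $\pi$ with $i<\ell$. By \eqref{eq:split} and $\gamma_\ell=0$, the map $\iota'$ is the component of $\iota$ in $Y'$. Since $\pi_\ell\iota'=\gamma_{\ell-1}$, the map $\iota$ is injective. Similarly, $\pi'$ vanishes on $Y''$ and agrees with $\pi$ on $Y'$. Since $\pi'\iota_\ell=\gamma_{\ell-1}$, the map $\pi$ is surjective. As $G\neq0$, this gives $\eta\ne0$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:lower2}
If $d<\ell$ and $n\ge2\ell+d$, then $r(Z)\ge n+2-2\ell$.
\end{Proposition}
\begin{proof}
Here $c=\ell-1$. Suppose that $r(Z)\le n+1-2\ell$. By Lemma~\ref{lem:sep}, there are $\TL_\ell$-modules $Y_i$ and $Y_i'$ such that, naturally in the summands $T,T'$ of $\V^{\otimes\ell}$,
\[
Z(T\otimes T'\otimes\V^{\otimes(n-2\ell)})\simeq\bigoplus_iY_i(T)\otimes Y_i'(T') .
\]
The map $f=f_{\ell-2}$ is injective and $g=g_{\ell-2}$ is surjective. By (T2), both split after tensoring with $T(\ell)$ on either side. So if $Y_i'(\ell)\ne0$, then $Y_i(f)$ is injective and $Y_i(g)$ is surjective. The same holds with $Y_i$ and $Y_i'$ exchanged.

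Fix $i$ with $Y_i'(\ell-2)\ne0$. We claim that $f$, $g$ and $fg$ have equal ranks on $Y_i$. If $Y_i(\ell)=0$, all three ranks are zero. If $Y_i(\ell)\ne0$, then $Y_i'(f)$ is injective, so $Y_i'(\ell)\ne0$. Then $Y_i(f)$ is injective and $Y_i(g)$ is surjective, which proves the claim.

The three ranks are therefore equal on the module $T\mapsto Z(T\otimes T(\ell-2)\otimes\V^{\otimes(n-2\ell)})$. Since the rank of $fg$ never exceeds the other two, they are also equal on each of its summands.

For $1\le\mu\le\ell-2$, one has $T(\mu)\otimes\V=T(\mu-1)\oplus T(\mu+1)$. As $a=\ell-2-d$ and $n-2\ell-d$ is even and non-negative, $T(a)$ is a summand of $T(\ell-2)\otimes\V^{\otimes(n-2\ell)}$. So $Y$ is one of the summands just considered. By \eqref{eq:Y}, $Y(fg)=0$, and hence $Y(f)=Y(g)=0$. Translating back gives $Z(f_d)=Z(g_d)=0$. The label $d$ then splits off, so $Z=\I_n^d$, which is elementary. This is a contradiction.
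\end{proof}

\subsection{Face models of minimal range}

The first construction uses paths of tilting modules, in the spirit of the path idempotents of Goodman and Wenzl~\cite{GW}. To reach the minimal range, we add $a$ auxiliary sites and absorb them along the path as early as possible.

\begin{Proposition}\label{prop:upper1}
One has $r(Z)\le n+1-c$.
\end{Proposition}
\begin{proof}
Put $r=n+1-c$. By \eqref{eq:Z}, $a\le r-2$. Let $\theta$ now denote the translation from the orbit of $c-1$ to that of $d$ with $T(a)$ tensored on the left, and put $Z_0(T)=Z(\theta T)$. By (T4), $Z_0(\mu)=0$ for $\mu<c-1$. Applying $Z_0$ to the reverse translation of $\V^{\otimes n}$ recovers $Z$. Hence $Z$ is a summand of
\[
\mathcal H=Z_0(\V^{\otimes a}\otimes\V^{\otimes n}),
\]
where $\TL_n$ acts on the last $n$ factors. We show that $\mathcal H$ is a face model of range $r$.

\medskip\noindent\emph{The paths.}
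A height $(h,\mu)$ stands for the module $\V^{\otimes h}\otimes T(\mu)$. The layer $0$ has the single height $(a,0)$. Step $t$ starts from $(h,\mu)$ by decomposing $T(\mu)\otimes\V$ into indecomposables. As long as a resulting summand $\V^{\otimes h'}\otimes T(\mu')$ has $h'>0$ and $\mu'<t$, we decompose $\V\otimes T(\mu')$ further, which lowers $h'$ by one. Each final summand is an edge. The decompositions are chosen once for each layer and height. In the layer $t$, all heights satisfy
\[
\mu\le t,\qquad\text{and}\qquad\mu=t\ \text{ if }h>0 .
\]
This decomposes $\V^{\otimes(a+t)}$ into summands indexed by paths of length $t$. The step $n$ also records a basis vector of $Z_0(\V^{\otimes h}\otimes T(\mu))$, and we merge the heights of the last layer into one. The paths then form a basis of $\mathcal H$.

In any layer $t>j$, the generator $e_j$ is a matrix of morphisms between these summands. It leaves the first $j-1$ steps unchanged, and its entries depend only on the steps $j,\dots,t$. If $j+r\ge n$, nothing more is needed. So let $t=j+r<n$.

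Call an entry \emph{scalar} if it is zero or a multiple of the identity between equal heights. Call a morphism $\phi$ in the layer $t$ \emph{null} if $Z_0(\phi\otimes1_{\V^{\otimes(n-t)}})=0$. A morphism is null if it factors through a tilting module whose labels $\mu$ all satisfy
\begin{equation}\label{eq:null}
\mu+n-t<c-1 .
\end{equation}
It suffices to show that every entry of $e_j$ in the layer $t$ is a scalar plus a null morphism.

Let $c'\ge-1$ be the largest critical integer with $c'\le j$, and put $t_0=\min(t,c'+\ell)$. Let $\mathcal J$ consist of the morphisms that factor through tilting modules with labels below $c'$. We first examine the layer $t_0$.

\medskip\noindent\emph{Entries between heights with $h=0$.}
The labels are at most $c'+\ell$. By (T3), each such entry is a scalar plus an element of $\mathcal J$.

\medskip\noindent\emph{Entries between $(h,t_0)$ with $h>0$ and $(h',\mu')$ with $h'\le h$.}
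Neither $e_j$ nor the first path involves the first $h$ auxiliary sites. If $h'=h$, the entry is $1\otimes\phi$ with $\phi\in\End_U T(t_0)$. If $h'<h$, then during some step $t_1\le t_0$, the second path passed through a summand $\V^{\otimes h}\otimes T(\mu'')$ with $\mu''<t_1$. The entry then factors through $1\otimes\phi$, where $\phi$ is a morphism between $T(t_0)$ and $T(\mu'')\otimes\V^{\otimes(t_0-t_1)}$. All labels of the latter module are below $t_0$.

In both cases, (T3) shows that the entry is a scalar plus a term that factors through copies of $\V^{\otimes h}\otimes T(t_0^-)$. This term is absent if $t_0$ is critical or $t_0<\ell$. If it is present, then $t_0=t$ and $t^-=2c'-t$. It is then null by \eqref{eq:null}, because $t-c'\ge r$ gives
\[
h+(2c'-t)+n-t\le a+n-2r\le n-r-2=c-3 .
\]

\medskip\noindent\emph{From the layer $t_0$ to the layer $t$.}
If $t_0<t$, then $t_0$ is critical. The only non-scalar terms are then the elements of $\mathcal J$ between heights with $h=0$. Scalar entries stay scalar in later layers. If $\phi\in\mathcal J$, then $\phi\otimes1_\V$ factors through labels at most $c'$. The critical module $T(c')$ is irreducible and has no morphisms to or from the other $T(\mu)$. So each entry of $\phi\otimes1_\V$ is again a scalar plus an element of $\mathcal J$. Finally, $\mathcal J$ is null in the layer $t$, since $c'-1+n-t\le n-r-1=c-2$.
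\end{proof}

\begin{Proposition}\label{prop:upper2}
If $n\ge2\ell$, then every $\TL_n$-module is a face model of range $n+2-2\ell$.
\end{Proposition}
\begin{proof}
A chain $\C=S_0\subset S_1\subset\dots\subset S_n=\End(\mathcal H)$ of semi-simple algebras gives $\mathcal H$ a basis of paths on its Bratteli diagram. In this basis, an element of $S_{i'}$ that commutes with $S_{i-1}$ acts on the steps $i,\dots,i'$~\cite{GHJ}.

For $i\le n-\ell$, let $S_i$ be the image of $\TL_{\min(i,\ell-1)}$. For $i>n-\ell$, let $S_i$ be the commutant of $e_{i+1},\dots,e_{n-1}$. These algebras are nested. They are semi-simple because $\TL_k$ is semi-simple for $k<\ell$. Each $e_j$ commutes with $S_{j-1}$. If $j\le\ell-2$, then $e_j\in S_{j+1}$. If $j\ge\ell-1$, then $e_j\in S_i$ for $i=\min(n,\,j+n+2-2\ell)$, since $i>n-\ell$ and $i>j$.
\end{proof}

Propositions~\ref{prop:lower1}--\ref{prop:upper2} together prove Theorem~\ref{thm:range}.

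\section{Spin-chain realisations}\label{sec:chain}

To prove Theorem~\ref{thm:chain}, we write $D_n^{n-2p}$ in terms of tensor powers of a bimodule. We then enlarge the bimodule until one of its powers is free. The enlargement uses splittings of the kind that Cuntz and Quillen call connections~\cite{CQ}.

\begin{Lemma}\label{lem:bimod}
Let $M$ be a bimodule over an algebra $A$ that is projective on each side. Let $\varepsilon:M\to A$ be a bimodule map with kernel $B$. On $M\otimes_AM$, write $\varepsilon_1=\varepsilon\otimes1$, $\varepsilon_2=1\otimes\varepsilon$ and $\phi=\varepsilon_2-\varepsilon_1$. Suppose that a bimodule map $\alpha:B\to M\otimes_AM$ satisfies
\begin{equation}\label{eq:alpha}
\varepsilon_2\alpha=q^{-1},\qquad\varepsilon_1\alpha=-q .
\end{equation}
Then $\TL_n(\beta)$ acts on $M^{\otimes_An}$ by bimodule maps, with $e_j$ acting as $\alpha\phi$ on the factors $j,j+1$.
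\end{Lemma}
\begin{proof}
The map $\phi$ takes values in $B$, and $\phi\alpha=\beta$. So $e_j^2=\beta e_j$, and distant generators clearly commute. Regard $B\otimes_AM$ and $M\otimes_AB$ as subspaces of $M\otimes_AM$. By \eqref{eq:alpha},
\begin{align*}
\psi&=(1\otimes\phi)(\alpha\otimes1)=\alpha\varepsilon_2-q^{-1}&&\text{on }B\otimes_AM,\\
\psi'&=(\phi\otimes1)(1\otimes\alpha)=-\alpha\varepsilon_1-q&&\text{on }M\otimes_AB .
\end{align*}
Hence $\varepsilon_1\psi=-q\varepsilon_2$ and $\varepsilon_2\psi'=-q^{-1}\varepsilon_1$. It follows that $\psi'\psi=1$ and $\psi\psi'=1$. These identities give $e_je_{j\pm1}e_j=e_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Put $m=2p-1$. We may assume that $n\ge m$, as otherwise a single site suffices.

\medskip\noindent\emph{The bimodule.}
In the variables $z_j=(-q)^{-j}x_j$, the relation $Q_j$ is a multiple of $(z_j-z_{j-1})(z_j-q^{-2}z_{j-1})$. This polynomial divides $z_j^\ell-z_{j-1}^\ell$. Hence
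\[
\mathsf M=\C[z_0,z_1]\big/\big(z_0^\ell,\,(z_1-z_0)(z_1-q^{-2}z_0)\big)
\]
is a graded bimodule over $\mathsf A=\C[z]/(z^\ell)$, free of rank two on each side. Let $\varepsilon$ set $z_0=z_1=z$. Its kernel is free on $y=z_1-z_0$ as a left module, and $yz=q^{-2}zy$. Define
\[
\alpha(y)=\beta z_1-q^{-1}z_0-qz_2 .
\]
This is a bimodule map, since $(z_2-q^{-2}z_0)\alpha(y)$ is a multiple of $Q_2-Q_1$. It satisfies \eqref{eq:alpha}. We have $\alpha\phi(1)=0$ and $\alpha\phi(z_1)=\alpha(y)$. So the action of Lemma~\ref{lem:bimod} on $\C\otimes_{\mathsf A}\mathsf M^{\otimes n}\otimes_{\mathsf A}\C=R_n$ is $\tau$.

We now truncate at degree $p$. Replace each graded space $\mathsf X$ by the space of upper triangular matrices whose entry $(i,k)$, for $0\le i\le k\le p$, has degree $k-i$ in $\mathsf X$. This operation respects tensor products. It turns $\mathsf A$ into an algebra $A$ with primitive idempotents $\epsilon_0,\dots,\epsilon_p$ and one-dimensional irreducible modules $L_0,\dots,L_p$. It turns $\mathsf M$ into a bimodule $M$ that satisfies Lemma~\ref{lem:bimod}. Tensor powers are from now on taken over $A$. We then have
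\[
D_n^{n-2p}=L_0\otimes_AM^{\otimes n}\otimes_AL_p .
\]

\medskip\noindent\emph{The bimodule $M^{\otimes m}$ is projective.}
It is projective on the left, so
\[
\mathrm{Tor}_1^{A\otimes A^{\rm op}}(L_i\otimes L_k,M^{\otimes m})=\mathrm{Tor}_1^A(L_i\otimes_AM^{\otimes m},L_k).
\]
It therefore suffices that each right module $L_i\otimes_AM^{\otimes m}$ be projective. This module is $\hat R_m=\V^{\otimes m}$ in degrees at most $p-i$, with $z$ acting as a multiple of $F$. By Lemma~\ref{lem:weights}, the Jordan chains of $F$ have length $\ell$, except for those coming from $T(\mu)$ with $\mu\le\ell-2$. The latter end at weight $-\mu\le0$, and hence in a degree at least $\lceil m/2\rceil=p$. After truncation, every chain thus gives one of the projective modules $\epsilon_kA$.

\medskip\noindent\emph{Enlarging the bimodule.}
Let $N$ be any projective bimodule. Put $M'=M\oplus N$ and extend $\varepsilon$ by zero on $N$. The surjections $\varepsilon_2:N\otimes_AM\to N$ and $\varepsilon_1:M\otimes_AN\to N$ have bimodule sections $s_2$ and $s_1$. Extending $\alpha$ by $q^{-1}s_2-qs_1$ on $N$ preserves \eqref{eq:alpha}. The resulting generators conserve the number of factors $N$. So $D_n^{n-2p}$ is a direct summand of
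\[
\mathcal H=L_0\otimes_AM'^{\otimes n}\otimes_AL_p .
\]
The bimodule $M'^{\otimes m}$ is projective. Indeed, $M^{\otimes m}$ is projective, and so is every term containing a factor $N$.

We choose $N$ so that it is free. For a bimodule $X$, let $\underline X$ be the matrix with entries $\dim\epsilon_iX\epsilon_k$. The matrix $C=\underline A$ is unitriangular. The indecomposable projective bimodule $A\epsilon_i\otimes\epsilon_kA$ has matrix $CE_{ik}C$, where $E_{ik}$ is a matrix unit. Projective bimodules are thus determined by their matrices. If $X$ is projective on the right, then $\underline{X\otimes_AX'}=\underline X\,C^{-1}\underline{X'}$.

Write $\underline M=C\Gamma C$ with $\Gamma$ an integer matrix, and let $\kappa$ be the largest entry of $\Gamma$. Take for $N$ the sum of $\kappa-\Gamma_{ik}$ copies of each $A\epsilon_i\otimes\epsilon_kA$. With $J$ the matrix of ones,
\[
\underline{M'}=\kappa\,CJC,\qquad\underline{M'^{\otimes m}}=\kappa^m(\dim A)^{m-1}\,CJC .
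\]
Since $CJC=\underline{A\otimes A}$, it follows that $M'^{\otimes m}\simeq A\otimes W\otimes A$ for a vector space $W$.

\medskip\noindent\emph{The sites.}
Write $n=bm+t$ with $0\le t<m$. Grouping the factors into $b$ blocks of length $m$ gives
\[
\mathcal H\simeq(W\otimes A)^{\otimes(b-1)}\otimes(W\otimes L),\qquad L=M'^{\otimes t}\otimes_AL_p ,
\]
where the displayed tensor products are over $\C$. We take the $b$ brackets as sites. A bimodule endomorphism of one block, or of two adjacent blocks, acts only on the factors inside them and on the two factors that bound them. So $e_j$ acts on the $i$-th site only if $(i-1)m\le j\le(i+1)m$. Placing this site at the step $(i+1)m$, with trivial sites at the other steps, gives a spin-chain of range $2m=4p-2$.

For $p=1$, the algebra $A$ consists of the upper triangular $2\times2$ matrices, and $\Gamma$ is the identity matrix. Then $\kappa=1$, $W=\C$ and $\mathcal H=A^{\otimes(n-1)}$ with $\dim A=3$.
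\end{proof}

\section{Conclusion}\label{sec:conclusion}

The dimer representation and its structure theorem extend to every loop fugacity. What is special to $\beta=0$ is that the long zigzag modules fit into a spin-chain of bounded range. At every other non-generic value, the range that they require grows linearly with their length, and Theorem~\ref{thm:range} gives it exactly for face models.

Two points are not settled here. Theorem~\ref{thm:range} leaves out the case $d<\ell$ with $n<2\ell+d$, which concerns only $n<3\ell-2$. For spin-chains, we have the exact least range of a reducible zigzag module $D_n^{n-2p}$ with $n-2p\ge\ell\ge3$ only for $p=1$, where it is $2$. For larger $p$, we know only that it lies between $n+1-c$ and $4p-2$.

\end{document}
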